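\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{acorollary}[atheorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\scan}{\mathfrak{s}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\PCbun}{\mathbb{P}(T\CP^n\oplus\epsilon)}

\title[The scanning map via Chern classes]{The scanning map of smooth projective hypersurfaces via Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

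\begin{document}

\begin{abstract}
Scanning takes smooth hypersurfaces of degree $d$ in $\CP^n$ to sections of a projective bundle. Alonso and Cantero-Mor\'an proved that, for $d\neq 0,1,2$, the orbit maps of $PU(n+1)$ in this section space are rational cohomology isomorphisms, so that scanning is injective on rational cohomology for $d\geq 3$. We give a short proof that uses no rational models. It consists of one comparison of coefficients in the projective bundle formula and one count of Betti numbers.
\end{abstract}
\maketitle

\section{Introduction}
Fix $n\geq 1$ and let $\epsilon$ be the trivial line bundle on $\CP^n$. The \emph{degree} of a continuous section of $\PCbun$ is its intersection number with the subbundle $\bP(T\CP^n)$ over a line $\CP^1\subset\CP^n$. Write $\Gamma_d$ for the space of sections of degree $d\in\bZ$, and $U_{d,n}$ for the space of smooth hypersurfaces of degree $d\geq 1$. Recording how a hypersurface looks from nearby points defines the \emph{scanning map}
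\[
  \scan\colon U_{d,n}\lra \Gamma_d ,
\]
which is recalled in the appendix. By work of Aumonier \cite{Aumonier}, it is a homology isomorphism in a range of degrees that grows with $d$. This note gives a new proof of the following result of Alonso and Cantero-Mor\'an, which concerns all cohomological degrees.

\begin{atheorem}[\cite{AC}]\label{thm:a}
For $d\geq 3$, the homomorphism $\scan^*\colon H^*(\Gamma_d;\bQ)\to H^*(U_{d,n};\bQ)$ is injective.
\end{atheorem}

\subsection{The orbit map}
Elements of $PU(n+1)$ move hypersurfaces and conjugate sections, and $\scan$ commutes with these two actions. Theorem~\ref{thm:a} is a consequence of the main theorem of \cite{AC}:

\begin{atheorem}[\cite{AC}]\label{thm:main}
Let $d\in\bZ\smallsetminus\{0,1,2\}$. For every $f\in\Gamma_d$, the map
\[
  PU(n+1)\lra\Gamma_d,\qquad g\longmapsto g\cdot f,
\]
is a rational cohomology isomorphism.
\end{atheorem}

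The three remaining degrees are also described in \cite{AC}, and we recover that description in Proposition~\ref{prop:exceptional}.

\begin{acorollary}\label{cor:c}
Let $d\neq 0,1,2$ and let $s\colon X\to\Gamma_d$ be a $PU(n+1)$-equivariant map with $X$ non-empty. On rational cohomology, $s$ is injective and every orbit map $PU(n+1)\to X$ is surjective.
\end{acorollary}

Indeed, the composition $PU(n+1)\to X\to\Gamma_d$ is an orbit map. Taking $X=U_{d,n}$ gives Theorem~\ref{thm:a} and the surjectivity theorem of Peters and Steenbrink \cite{PS}. Taking for $X$ the space of almost-complex hypersurfaces of \cite{AC} gives the two corollaries stated there for that space.

\subsection{Techniques}
The proof in \cite{AC} builds a Sullivan model for conjugation actions on section spaces, applies it to an equivariant model of a fibrewise Thom space, and computes the orbit map on generators. We avoid computing the orbit map. The space $\Gamma_d$ is \emph{equivariantly} homeomorphic to the space of self-maps of $\CP^n$ of degree $k=1-d$. Evaluation of these maps has to respect the projective bundle relation, and this forces $(k^i-1)c_i=0$ for the Chern classes $c_i$ on the Borel construction. For $|k|\geq 2$ the Chern classes therefore vanish, which makes the orbit map surjective on cohomology. It is then bijective because the Betti numbers of the mapping space add up to at most $2^n$.

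Several of these ingredients have precedents. The non-equivariant triviality of $\PCbun$ is observed in \cite{AC}. Comparing coefficients to constrain the Chern classes of a projective bundle with an endomorphism is a known device in algebraic geometry; see Gonz\'alez-Anaya, Nasserden and Zotine \cite[\S3]{GNZ}, and Amerik \cite{Amerik} for earlier work on such bundles. Gorinov and Konovalov \cite{GK} compute orbit maps in spaces of regular algebraic sections from the equivariant Euler class of the jet bundle, by means of secondary characteristic classes. The coefficients $k^{n+1-i}-k^{n+1}$ found below occur, up to sign, both there and in \cite{AC}. For holomorphic self-maps of $\CP^1$, the analogue of Theorem~\ref{thm:main} is due to Bergeron, Filom and Nariman \cite[Lemma~3.1]{BFN}. Finally, the bound on Betti numbers is a weak form of a theorem of M{\o}ller and Raussen \cite{MR}. We prove it directly, by the classical method of restricting maps to skeleta (compare \cite{Federer,Sasao}).

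\section{Chern classes and orbit maps}
From now on cohomology is singular with rational coefficients, and $G=SU(n+1)$. The finite covering $G\to PU(n+1)$ of connected groups is a cohomology isomorphism, so it suffices to study orbit maps of $G$. For a $G$-space $X$ we write $H^*_G(X)=H^*(EG\times_G X)$, and $c_i\in H^{2i}_G(X)$ for the pullback of the $i$th Chern class from $BG$. Note that $c_1=0$. The letter $x$ denotes the first Chern class of $\cO(1)\to\CP^n$, in ordinary or equivariant cohomology, and also its pullback along the projection $X\times\CP^n\to\CP^n$.

Besides the Serre spectral sequence, we use three textbook facts.
\begin{enumerate}
\item[(F1)] \emph{The projective bundle formula} \cite[Chapter~17]{Husemoller}. For the diagonal action, $H^*_G(X\times\CP^n)$ is a free $H_G^*(X)$-module on $1,x,\dots,x^n$, and $q(x)=0$, where
\[
  q(t)=t^{n+1}+c_2t^{n-1}+c_3t^{n-2}+\dots+c_{n+1}.
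\]
\item[(F2)] \emph{Borel's theorem} \cite{Borel}. The ring $H^*(G)$ is an exterior algebra on primitive classes $y_i\in H^{2i-1}(G)$, $2\leq i\leq n+1$, and $y_i$ transgresses to $c_i$ in the universal bundle. Thus $y_i$ is the looping of $c_i$, and $\dim H^*(G)=2^n$.
\item[(F3)] For $0\leq j\leq n$, the space $\Omega^{2j}S^{2n+1}$ has the cohomology of $S^{2(n-j)+1}$. This holds because it is a connected loop space (or, for $j=0$, the sphere itself) whose only rational homotopy group is $\bQ$ in degree $2(n-j)+1$ \cite[\S\S15--16]{FHT}.
\end{enumerate}

\begin{lemma}\label{lem:onto}
Let $X$ be a path-connected $G$-space such that $c_2,\dots,c_{n+1}$ vanish in $H^*_G(X)$. Then every orbit map $G\to X$ is surjective on cohomology.
\end{lemma}
\begin{proof}
The principal $G$-bundle $EG\times X\to EG\times_GX$ is pulled back from the universal one. In its spectral sequence each $y_i$ transgresses to $c_i=0$, so it extends to the total space. Hence the inclusion of a fibre $G\to EG\times X\simeq X$ is surjective on cohomology. Up to inversion in $G$, these inclusions are the orbit maps.
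\end{proof}

\section{The conjugation action on the space of sections}
A map $f\colon\CP^j\to\CP^n$ with $j\geq1$ has \emph{degree} $k$ if $f^*x=kx$. Let $M_k$ be the space of self-maps of $\CP^n$ of degree $k$, with the action $g\cdot f=g\circ f\circ g^{-1}$.

\subsection{An equivariant trivialization}
\begin{lemma}\label{lem:triv}
There is an equivariant homeomorphism $\Gamma_d\cong M_{1-d}$.
\end{lemma}
\begin{proof}
The fibre of $T\CP^n\oplus\epsilon$ over a line $\ell\subset\bC^{n+1}$ is
\[
  \hom(\ell,\ell^\perp)\oplus\hom(\ell,\ell)=\hom(\ell,\bC^{n+1}),
\]
and $g\in G$ acts by $\varphi\mapsto g\varphi g^{-1}$. Therefore
\begin{equation}\label{eq:triv}
  \PCbun\lra\CP^n\times\CP^n,\qquad (\ell,[\varphi])\longmapsto(\ell,\varphi(\ell)),
\end{equation}
is a bundle isomorphism, equivariant for the diagonal action on the target. It identifies sections with self-maps, compatibly with conjugation.

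The subbundle $\bP(T\CP^n)$ becomes the set of pairs of orthogonal lines. This set is cut out transversely by the hermitian product, which is a section of $\cO(1)\boxtimes\cO(-1)$. With the resulting coorientation its dual class is $x\otimes 1-1\otimes x$, so the graph of a map of degree $k$ is a section of degree $1-k$.
\end{proof}

\begin{remark}
This coorientation is the one used in \cite{AC}: it makes hypersurfaces of degree $d$ scan to sections of degree $d$ (see Proposition~\ref{prop:scan}). The non-equivariant identification in \cite{AC} is stated with $M_{d-1}$, which is homeomorphic to $M_{1-d}$ through complex conjugation. Equivariantly the sign matters.
\end{remark}

\subsection{The Chern classes on the Borel construction}
The evaluation map $\ev\colon M_k\times\CP^n\to\CP^n$ is equivariant.

\begin{lemma}\label{lem:key}
If $k\neq0$, then $\ev^*x=kx$ in $H^2_G(M_k\times\CP^n)$, and $(k^i-1)c_i=0$ in $H_G^*(M_k)$ for $2\leq i\leq n+1$.
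\end{lemma}
\begin{proof}
By (F1) and the definition of degree, $\ev^*x=kx+a$ for some $a\in H^2_G(M_k)$. Applying $\ev^*$ to the relation $q(x)=0$ in $H_G^*(\CP^n)$ gives $q(kx+a)=0$. So the polynomial
\[
  q(kt+a)-k^{n+1}q(t)\in H^*_G(M_k)[t]
\]
vanishes at $t=x$. It has degree at most $n$, hence it is zero by (F1). Its coefficient of $t^n$ is $(n+1)k^na$, so $a=0$. Its coefficient of $t^{n+1-i}$ is then $(k^{n+1-i}-k^{n+1})c_i$.
\end{proof}

\subsection{A bound on the Betti numbers}
\begin{lemma}\label{lem:bound}
The space $M_k$ is path-connected. If $k\neq0$, then $\dim H^*(M_k)\leq 2^n$.
\end{lemma}
\begin{proof}
Consider the skeleta $\{p\}=\CP^0\subset\CP^1\subset\dots\subset\CP^n$. Let $N_j$ be the space of pairs $(f,v)$, where $f\colon\CP^j\to\CP^n$ has degree $k$ (no condition if $j=0$) and $v$ is a unit vector in the line $f(p)$. Restriction gives a tower of fibrations
\[
  N_n\lra N_{n-1}\lra\cdots\lra N_0=S^{2n+1}.
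\]
For $1\leq j\leq n$ we have $\pi_{2j-1}(\CP^n)=0$, so the extensions of a given map over the $2j$-cell form a space homotopy equivalent to $\Omega^{2j}\CP^n$. For $j=1$ the degree condition selects one component of this space, and for $j\geq2$ it is automatic. By the Hopf fibration, the fibre of $N_j\to N_{j-1}$ is in both cases equivalent to $\Omega^{2j}S^{2n+1}$, which is $(2n-2j)$-connected. Hence $N_0,\dots,N_{n-1}$ are simply connected and $N_n$ is path-connected. By (F3) and the Serre spectral sequence, each step of the tower at most doubles the total dimension of cohomology, so
\[
  \dim H^*(N_n)\leq 2^{n+1}.
\]

Forgetting $v$ defines a circle bundle $N_n\to M_k$, so $M_k$ is path-connected. This bundle is the pullback of the Hopf bundle along $f\mapsto f(p)$, so its Euler class is, up to sign, the restriction of $\ev^*x$ to $M_k\times\{p\}$. If $k\neq 0$, then $\ev^*x=kx$ by Lemma~\ref{lem:key}, and this restriction is zero. The Gysin sequence now gives $\dim H^*(N_n)=2\dim H^*(M_k)$.
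\end{proof}

\subsection{The orbit map}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:triv} we may replace $\Gamma_d$ with $M_k$, where $k=1-d$ satisfies $|k|\geq2$. By Lemma~\ref{lem:key}, all the $c_i$ vanish in $H^*_G(M_k)$. By Lemma~\ref{lem:onto}, every orbit map induces a surjection $H^*(M_k)\to H^*(G)$. The target has dimension $2^n$, and by Lemma~\ref{lem:bound} the source has dimension at most $2^n$. So the surjection is an isomorphism.
\end{proof}

\begin{proposition}\label{prop:exceptional}
For $d=0,1$, the orbit maps $G\to\Gamma_d$ are zero on cohomology in positive degrees. For $d=2$, their image in $H^*(G)$ is the subalgebra generated by the $y_i$ with $i$ odd.
\end{proposition}
\begin{proof}
Since $M_{1-d}$ is path-connected, it is enough to examine one orbit. For $d=0$, the identity is a fixed point. For $d=1$, the orbit map of a constant map factors through $\CP^n$, whose cohomology is generated in degree $2$, while $H^2(G)=0$.

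For $d=2$, take complex conjugation $\sigma\in M_{-1}$. Its orbit map is $\lambda\circ\mu$, where $\mu(g)=g\bar g^{-1}$ and $\lambda(g)=g\circ\sigma$. The map $\lambda$ is an orbit map for the action of $G$ on $M_{-1}$ by postcomposition. For that action $\ev$ is equivariant when $G$ acts trivially on the source copy of $\CP^n$, where the relation becomes $x^{n+1}=0$. The argument of Lemma~\ref{lem:key} then gives $q(-t+a)=(-t)^{n+1}$, so $a=0$ and all the $c_i$ vanish. By Lemma~\ref{lem:onto}, $\lambda^*$ is surjective, and the image we seek is that of $\mu^*$. Complex conjugation multiplies $c_i$, and hence $y_i$, by $(-1)^i$. As $y_i$ is primitive, $\mu^*y_i=(1-(-1)^i)y_i$.
\end{proof}

\appendix
\section{The scanning map}
That $\scan$ is equivariant and lands in $\Gamma_d$ is part of the setting of \cite{AC}, and nothing else about it was used above. For completeness we recall the construction and check both properties.

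For a hermitian vector space $T$, identify an affine hyperplane $A\subset T$ with the line in $T\oplus\bC$ orthogonal to $A\times\{1\}$. This exhibits $\bP(T\oplus\bC)$ as the space of affine hyperplanes of $T$ together with the point at infinity $0\oplus\bC$.

For $W\in U_{d,n}$, choose $r=r(W)>0$ smaller than the normal injectivity radius of $W$ in the Fubini--Study metric. We take $r$ continuous, using a partition of unity, and invariant, by minimizing over $PU(n+1)$. The geodesics normal to $W$ are the curves $[z(t)]$ with
\[
  z(t)=\cos(t)\,w+\sin(t)\,\nu,
\]
where $w$ and $\nu$ are unit vectors, $[w]\in W$, and $\nu$ is normal at $w$ to the affine cone over $W$. For $0\leq t<r$, the section $\scan(W)$ assigns to $[z(t)]$ the affine hyperplane of the tangent space that is orthogonal to $\dot z(t)$ and passes through $-\frac{t}{r-t}\dot z(t)$. To all other points it assigns the point at infinity. Only $r$, the metric and the complex structure enter this construction, so $\scan$ is equivariant.

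\begin{proposition}\label{prop:scan}
Under \eqref{eq:triv}, the section $\scan(W)$ corresponds to a map of degree $1-d$.
\end{proposition}
\begin{proof}
The corresponding map $f$ is the identity outside the tube of radius $r$ around $W$, and inside the tube
\[
  f[z(t)]=[\,t\,z(t)+(r-t)\,\dot z(t)\,].
\]
Shrinking $r$ changes $f$ by a homotopy. Let $F$ be an equation of $W$. Its derivative $DF$ is a bundle map $\epsilon^{n+1}\to\cO(d-1)$, and it suffices to show that, for small $r$, it is nowhere zero on the line subbundle $f^*\cO(-1)\subset\epsilon^{n+1}$.

Outside the tube, Euler's identity gives $DF_z(z)=d\cdot F(z)\neq0$. Inside, put $h(t)=F(z(t))$. Then $h(0)=0$, and $h'(0)\neq0$ because $W$ is smooth. We have
\[
  DF_{z(t)}\bigl(t\,z(t)+(r-t)\,\dot z(t)\bigr)=d\cdot t\,h(t)+(r-t)\,h'(t).
\]
By compactness we may take $r$ so small that $h'(t)/h'(0)$ has positive real part on $[0,r]$ for all $w$ and $\nu$. The same then holds for $h(t)/h'(0)$ on $(0,r]$, so the right-hand side does not vanish.
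\end{proof}

\end{document}
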